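# Optimal Rates for the Single-Index Prediction Coefficient

Claude

*Autonomous unpublished manuscript*

*Abstract:* The single-index prediction (SIP) coefficient is the direction of the best approximation to a regression function by a function of one linear index. Wang and Yang (2007) stated root-$n$ asymptotic normality of a spline estimator of it under four derivatives. We find its exact minimax rate for every Hölder smoothness $s>0$, under the same support, moment and strong mixing conditions. The root-$n$ rate is attainable if and only if $s\ge5/4$. For $s>5/4$, one spline estimator, which does not depend on $s$, is asymptotically normal, and it is efficient for independent data. The rate changes form again at $s=1$, below which it contains a logarithm that cannot be removed.

*Key words and phrases:* B-spline, geometric mixing, minimax rate, misspecification, projection pursuit, root-$n$ rate.

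## 1. Introduction

Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be observations from a strictly stationary process, with $X_i\in\mathbb R^d$, $d\ge2$, and put $m(x)=E(Y\mid X=x)$. The SIP coefficient is the direction $v$ for which $E(Y\mid v^TX)$ predicts $Y$ best in mean square. It is the first direction of projection pursuit regression (Friedman and Stuetzle (1981)), and it is meaningful whether or not $m$ is a single-index function.

When $m$ is a single-index function, root-$n$ estimators are given by Ichimura (1993), Härdle, Hall and Ichimura (1993), and Kuchibhotla and Patra (2020), among others. For general $m$, kernel estimators were studied by Hall (1989) and Ichimura and Lee (2010), and a wavelet sieve estimator by Andresen (2014). The closest work is Wang and Yang (2007), who treat cubic splines and geometrically mixing data, with $m$ and the design density four times differentiable. As far as we know, the available results for general $m$ require at least two derivatives, and none determines how much smoothness is necessary.

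We show that, for $m$ of Hölder smoothness $s$, the minimax rate is

$$
r_n=\begin{cases}
(\sqrt{\log n}/n)^{2s/(4s+1)},&0<s<1,\\
n^{-(4s-2)/(4s+1)},&1\le s\le5/4,\\
n^{-1/2},&s\ge5/4.
\end{cases}\tag{1.1}
$$

The upper bounds hold for strongly mixing data with three moments. The lower bounds hold already for independent data with a known design.

Several ideas come from the theory of quadratic functionals. The value $5/4$ is the threshold $2k+1/4$ of Bickel and Ritov (1988) at $k=1/2$, because the score of the risk is a bilinear form containing one derivative. Our spline estimator removes own-observation bias by a variant of the cross-fitting of Newey and Robins (2018). For $s<1$ we use a second-order correction of the kind introduced by Robins, Li, Tchetgen and van der Vaart (2008). The lower bounds use random-sign mixtures as in Ingster (1993), and the logarithm resembles the cost of adaptation in Efromovich and Low (1996).

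Section 2 gives the estimators and the main results, Section 3 describes the computation, and Section 4 concludes. The technical proofs are in the Appendix.

## 2. The Method and Main Results

### 2.1. Identifiability and assumptions

Fix $c\in(0,1)$ and parametrize a spherical cap by
$$
\Theta=\{\theta\in\mathbb R^{d-1}:|\theta|\le c\},\qquad v_\theta=\big(\theta^T,\sqrt{1-|\theta|^2}\big)^T.
$$
Define
$$
G_\theta(x)=E(Y\mid v_\theta^TX=v_\theta^Tx),\qquad R(\theta)=E\{Y-G_\theta(X)\}^2 .
$$
Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$. A function on $\mathbb B$ belongs to $\mathcal H^s(L)$ if its derivatives up to order $k=\lceil s\rceil-1$ are bounded by $L$, and those of order $k$ are $(s-k)$-Hölder with constant $L$. Thus $\mathcal H^1$ is a Lipschitz class.

**Assumption A1:** *For some $\theta_0\in\Theta$, $R(\theta)-R(\theta_0)\ge\kappa|\theta-\theta_0|^2$ on $\Theta$.*

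**Assumption A2:** *$X$ takes values in $\mathbb B$ and has a density $f\in\mathcal H^{\max(s,1)}(L)$ with $f\ge1/L$.*

**Assumption A3:** *$m\in\mathcal H^s(L)$.*

**Assumption A4:** *$E(|Y|^3\mid X)\le L$.*

**Assumption A5:** *The strong mixing coefficients of $\{Z_i\}$ satisfy $\alpha(k)\le Le^{-k/L}$.*

Let $\mathcal P_s$ be the class of processes satisfying A1–A5. After rescaling $X$, the assumptions of Wang and Yang (2007) imply these with $s=4$. The symbols $\lesssim$ and $\asymp$ hide constants that are uniform in $n$, $\theta$ and $P\in\mathcal P_s$.

### 2.2. Variable transformation

We smooth in the angle $A_\theta(x)=\arccos(v_\theta^Tx)$, and write $G_\theta=g_\theta(A_\theta)$. Let $f_\theta$ be the density of $A_\theta(X)$ with respect to $\nu(d\phi)=\sin^d\phi\,d\phi$ on $[0,\pi]$.

For $a\in[1,2]$, the *mesh* $(N,a)$ has knots
$$
\phi_j=\frac\pi2\Big(\frac jN\Big)^{a/(d+1)},\qquad \phi_{2N-j}=\pi-\phi_j,\qquad 0\le j\le N,
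$$
and cells $I_j=[\phi_{j-1},\phi_j)$. For $0\le j\le 2N$, put
$$
\rho_j=\frac{1+\min(j,2N-j)}N,\qquad \ell_j=\frac{\rho_j^{a/(d+1)-1}}N,\qquad w_j=\frac{\rho_j^{a-1}}N .
$$
The union $S_j$ of the cells adjacent to $\phi_j$ has length $\asymp\ell_j$ and $\nu$-measure $\asymp w_j$, and so does each of these cells. Also $\ell_j\gtrsim1/N$ and $w_j\ge N^{-a}$. Comparison with an integral gives
$$
\sum_jw_j\ell_j^k\lesssim N^{-k}\quad\text{whenever}\quad a\{1+k/(d+1)\}>k. \tag{2.1}
$$

### 2.3. Estimation method

Let $W$ be $Y$ clipped to $[-T,T]$, and let $q=\lceil\log^3n\rceil$. We split the sample into two or three consecutive groups of equal size, as large as possible subject to gaps of length $q$ between them. Write $P_k$ for the mean over group $k$, $P$ for expectation, and $\bar P=(P_1+P_2)/2$.

*The case $s\ge1$.* Use groups 1 and 2, and the mesh $(N,3/2)$, with
$$
N=\lfloor n^{2/(4s+1)}\rfloor\ \ (s\le5/4),\qquad N=\lfloor n^{1/3}/\log n\rfloor\ \ (s>5/4),\qquad T^2=nN^{-3/2}.
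$$
Let $\hat g_\theta$ be the least squares linear spline fit of $W$ on $A_\theta$, computed from group 1 alone. The estimator $\hat\theta$ minimizes over $\Theta$ the risk evaluated on both groups,
$$
\hat R(\theta)=\bar P\{W-\hat g_\theta(A_\theta)\}^2. \tag{2.2}
$$
The optimism of the fit on group 1 then cancels its excess error on group 2.

*The case $s<1$.* Use groups 0, 1 and 2. Group 0 supplies two pilot estimates.

- On a cell $I$ of the mesh $(\lfloor n^{1/3}\rfloor,2)$, $\tilde f_\theta$ is $P_01\{A_\theta\in I\}/\nu(I)$. It is then clipped to $[V_0/L,V_0L]$, where $V_0$ is the volume of the unit ball of $\mathbb R^{d-1}$.
- On a cell $I$ of the mesh $(\lfloor n^{1/2}\rfloor,2)$, $\tilde g_\theta$ is the average of the responses in that cell, each clipped at $\pm\{n\nu(I)\}^{1/2}$. It is then clipped to $[-L,L]$, and is zero if the cell is empty.

Now take the mesh $(N,a)$ with
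$$
N=\lceil r_n^{-1/s}\rceil,\qquad a=\max(1,2s),\qquad T^2=r_n^{s-2}.
$$
Let $\gamma_j$ be the $\nu$-average of $\tilde g_\theta$ on $I_j$, let $\pi_j=\int_{I_j}\tilde f_\theta\,d\nu$, and put $1_j=1\{A_\theta\in I_j\}$. Define
$$
\hat R(\theta)=\sum_j\Big[\bar P\{(W-\gamma_j)^21_j\}-\frac{P_1\{(W-\gamma_j)1_j\}\,P_2\{(W-\gamma_j)1_j\}}{\pi_j}\Big]. \tag{2.3}
$$
The estimator $\hat\theta$ minimizes (2.3) over an $n^{-1/s}$-net $\Theta_n\subset\Theta$ whose size is polynomial in $n$.

### 2.4. Asymptotic results

**Theorem 1.** *Let $s>0$, and let $r_n$ be given by (1.1).*

*(i) For all $L$ and $\kappa$,*
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P_s}P(|\hat\theta-\theta_0|>Kr_n)=0.
$$

*(ii) If $L$ is large enough and $\kappa$ small enough, depending on $d,c,s$, there is $k>0$ such that*
$$
\liminf_{n\to\infty}\inf_{\tilde\theta}\sup_{P\in\mathcal P_s}P(|\tilde\theta-\theta_0|>kr_n)\ge1/4,
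$$
*where the infimum is over all estimators. This remains true if the supremum is restricted to independent observations with $X$ uniform on $\mathbb B$ and $Y\in\{-1,1\}$.*

**Theorem 2.** *Suppose A1–A5 hold with $s>5/4$, and $\theta_0$ is interior to $\Theta$. Then $H=\nabla^2R(\theta_0)$ exists and is positive definite, and*
$$
\sqrt n(\hat\theta-\theta_0)\xrightarrow{d}N(0,H^{-1}\Psi H^{-1}),\qquad \Psi=\sum_{k=-\infty}^\infty E\{\eta(Z_0)\eta(Z_k)^T\},
$$
*where $\eta(Z)=-2\{Y-G_{\theta_0}(X)\}\nabla_\theta G_\theta(X)|_{\theta=\theta_0}$.*

*If the observations are independent and $\operatorname{Var}(Y\mid X)$ is bounded away from zero, then $\hat\theta$ is semiparametrically efficient in the model of all laws satisfying A1–A4 for some $L$ and $\kappa$.*

**Remark 2.1.** The covariance in Theorem 2 of Wang and Yang (2007) keeps only the term $k=0$ of $\Psi$. The other terms cannot be dropped under A5. If each observation repeats its predecessor with probability $1/2$ and is otherwise drawn afresh, then $\Psi=3E\eta\eta^T$.

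**Remark 2.2.** Wang and Yang transform the index by a beta distribution function $F_d$, which can destroy smoothness at the endpoints. For uniform $X$ and $m(x)=x_d$, the transformed link is $F_d^{-1}$. Its derivative is unbounded, contrary to the bound used in their Lemma A.7. This is why we work with the angle, and none of their results is used below.

The upper bounds rest on two propositions. In the first, if $s>5/4$, we replace $s$ by a value in $(5/4,3/2]$ so close to $5/4$ that (2.1) holds with $a=3/2$ and $k=2s-1$. The estimator is unaffected.

**Proposition 2.1.** *Let $s\ge1$. On events $E_n$ with $\inf_PP(E_n)\to1$, one has $\hat R=R+C_n+F_1+F_2$. Here $C_n$ is constant in $\theta$, the processes $F_1$ and $1_{E_n}F_2$ are continuous, and for every fixed $p$,*
$$
\|F_1(\theta)-F_1(\theta')\|_p\lesssim n^{-1/2}|\theta-\theta'|,
$$
$$
\|1_{E_n}\{F_2(\theta)-F_2(\theta')\}\|_p\lesssim(N^{1-2s}+N^{3/2}/n)|\theta-\theta'|.
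$$
*If $s>1$, then for fixed $P$ and $K$,*
$$
\sup_{|\theta-\theta_0|\le K/\sqrt n}|F_1(\theta)-F_1(\theta_0)-(\theta-\theta_0)^T(\bar P-P)\eta|=o_P(1/n). \tag{2.4}
$$

**Proposition 2.2.** *Let $s<1$. With probability tending to one uniformly over $\mathcal P_s$, one has $\max_{\Theta_n}|\hat R-R-C_n-F|\lesssim r_n^2$. Here $C_n$ is constant in $\theta$, $F$ is continuous on $\Theta$, and for every fixed $p$,*
$$
\|F(\theta)-F(\theta')\|_p\lesssim r_n^{2-s}|\theta-\theta'|^s .
$$

**Proof of Theorem 1(i).** We use the chaining inequality (van der Vaart and Wellner (1996), Theorem 2.2.4). Let $\Theta(r)=\{\theta\in\Theta:|\theta-\theta_0|\le r\}$, $0<t\le1$ and $pt>d-1$. If a continuous process $F$ satisfies $\|F(\theta)-F(\theta')\|_p\le b|\theta-\theta'|^t$ on $\Theta(r)$, then
$$
E\sup_{\Theta(r)}|F(\theta)-F(\theta_0)|\lesssim br^t. \tag{2.5}
$$
Take $t=\min(s,1)$, and for $s\ge1$ put $F=F_1+1_{E_n}F_2$. In both cases the propositions give $b\lesssim r_n^{2-t}$.

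By A1, with probability tending to one,
$$
\kappa|\hat\theta-\theta_0|^2\le|F(\hat\theta)-F(\theta_0)|+O_P(r_n^2),
$$
uniformly over $\mathcal P_s$. For $s<1$ this follows by comparing $\hat\theta$ with the point of $\Theta_n$ nearest to $\theta_0$. At that point $R$ and $F$ differ from their values at $\theta_0$ by $O_P(1/n)$, since $R$ is $s$-Hölder by Lemma A.1.

Restrict to the event that the $O_P$ term is at most $\kappa K^2r_n^2/8$. For $2^j>K$, (2.5) and Markov's inequality bound the probability of $2^{j-1}r_n<|\hat\theta-\theta_0|\le2^jr_n$ by a multiple of $2^{-j(2-t)}$. Summing over $j$ proves the claim. ∎

The remaining proofs are in the Appendix.

## 3. Implementation

For $s>5/4$ the procedure needs none of $s$, $L$ and $\kappa$.

Step 1. *Set $N=\lfloor n^{1/3}/\log n\rfloor$, form the knots, and clip the responses at $\pm(nN^{-3/2})^{1/2}$.*

Step 2. *Given $\theta$, compute the angles and solve the normal equations for $\hat g_\theta$ on group 1.*

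Step 3. *Evaluate (2.2), and minimize it over $\Theta$.*

The normal equations are tridiagonal, so one evaluation of $\hat R$ takes $O(nd)$ operations. The theorems concern the global minimizer. We report no numerical experiments.

## 4. Conclusion

Theorem 1 gives the minimax rate for the SIP coefficient at every smoothness level, including the logarithmic factor. Geometric strong mixing and having only three moments cost nothing in rate. Theorem 2 lowers the smoothness needed for asymptotic normality from $4$ to any $s>5/4$, and no threshold below $5/4$ is possible uniformly over the class. Throughout, $d$ is fixed and the design density is at least Lipschitz. For $s\le5/4$ the estimators use the value of $s$.

## Appendix

Below, $\lambda$ denotes a power of $\log n$ that may change from line to line, and $\nabla$ is the gradient in $\theta$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

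### A.1. Preliminaries

**Lemma A.1.** *One has $f_\theta\asymp1$ and $|A_\theta(x)-A_{\theta'}(x)|\lesssim|\theta-\theta'|$. As functions of $(\theta,\phi)$, $f_\theta(\phi)$ and $g_\theta(\phi)$ have bounded Hölder norms of orders $\max(s,1)$ and $s$. If $s>1$, then $R$ is twice continuously differentiable.*

**Proof.** Let the columns of $O_\theta$ be an orthonormal basis of $v_\theta^\perp$ depending smoothly on $\theta$. With $x=v_\theta\cos\phi+O_\theta z\sin\phi$,
$$
f_\theta(\phi)=\int_{|z|\le1}f(x)\,dz,\qquad g_\theta(\phi)f_\theta(\phi)=\int_{|z|\le1}m(x)f(x)\,dz. \tag{A.1}
$$
This proves the claims about $f_\theta$ and $g_\theta$. The angle $A_\theta(x)$ is the geodesic distance on the unit sphere of $\mathbb R^{d+1}$ between $(x,\sqrt{1-|x|^2})$ and $(v_\theta,0)$, so it is Lipschitz in $\theta$.

Let $s>1$. Then $\nabla R=-2E\{(m-G_\theta)\nabla G_\theta\}$, where $\nabla G_\theta=(\nabla g_\theta)(A_\theta)+g_\theta'(A_\theta)\nabla A_\theta$. The first summand is orthogonal to $m-G_\theta$. Also $\nabla A_\theta(x)=-(Dv_\theta)^TO_\theta z$, with $Dv_\theta$ the Jacobian of $v_\theta$. Hence $\nabla R=2\int_0^\pi g_\theta'J_\theta\,d\phi$, where
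$$
J_\theta(\phi)=\sin^d\phi\int_{|z|\le1}\{m(x)-g_\theta(\phi)\}f(x)(Dv_\theta)^TO_\theta z\,dz .
$$
This function is jointly $C^1$ and vanishes at $0$ and $\pi$. Integration by parts gives
$$
\int(g_{\tau}'J_{\tau}-g_\theta'J_\theta)=\int g_\theta'(J_{\tau}-J_\theta)-\int(g_{\tau}-g_\theta)J_{\tau}' ,
$$
so $\nabla R$ is $C^1$. ∎

Put $m_T(X)=E(W\mid X)$. By A4, $|m_T-m|\lesssim T^{-2}$. If $\bar G_\theta=G_\theta+\Delta_\theta$ is a bounded function of $A_\theta$, orthogonality gives
$$
E(W-\bar G_\theta)^2=C_n+R(\theta)+E\Delta_\theta^2-2E\{(m_T-m)\bar G_\theta\},\qquad C_n=EW^2-EY^2. \tag{A.2}
$$

We use two standard covariance inequalities. For variables $\xi,\xi'$ depending on observations at least $k$ apart, $|\operatorname{Cov}(\xi,\xi')|$ is at most $4\alpha(k)\|\xi\|_\infty\|\xi'\|_\infty$ (Ibragimov), and at most a multiple of $\alpha(k)^{1/3}\|\xi\|_3\|\xi'\|_3$ (Davydov). We set $\alpha(0)=1$. In the next three lemmas, $p$ is even and $p\le C\log n$ for a fixed $C$.

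**Lemma A.2.** *Consider blocks of observations at least $q$ apart. Let $F$ be a sum of at most $n^C$ products of at most three factors, each factor being a function of one block and bounded by $n^C$. Replacing the blocks by independent copies changes $\|F\|_p$ by $O(n^{-10})$.*

**Proof.** Expand $F^p$. Each of the at most $n^{Cp}$ terms involves at most $3p$ blocks. Repeated use of Ibragimov's inequality shows that $EF^p$ changes by at most $12p\,\alpha(q)n^{4Cp}$. The $p$-th root of this bound is $O(n^{-10})$, because $q/p\gtrsim\log^2n$. ∎

**Lemma A.3.** *For a bounded function $\xi$,*
$$
\|(P_k-P)\xi\|_p\lesssim\sqrt{p/n}\,\min(\|\xi\|_3,\sqrt q\|\xi\|_2)+pq\|\xi\|_\infty/n .
$$

**Proof.** Normalize $\|\xi\|_\infty=1$. Cut the group into blocks of length $q$, the last possibly shorter, and treat odd and even blocks separately. By Lemma A.2 they may be taken independent. A block sum is bounded by $q$. By the Davydov and Cauchy–Schwarz inequalities, its variance is $\lesssim q\min(\|\xi\|_3^2,q\|\xi\|_2^2)$. Bernstein's inequality completes the proof. ∎

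Call a vector of functions $\xi=(\xi_j)$ *admissible* if
$$
|\xi_j|\lesssim(1+|W|)\,w_j^{-1/2}\,1\{A_\theta\in S_j\}.
$$
The next lemma gives the same order as for independent data, with no assumption on joint densities.

**Lemma A.4.** *Suppose $T\ge1$, $n^\varepsilon\le N\le n^2$ and $T^2\le n^{1-\varepsilon}N^{1/2-a}$ for some $\varepsilon>0$. If $\xi,\xi'$ are admissible and $M$ is a nonrandom matrix with $\|M\|\lesssim1$, then*
$$
\big\|\{(P_1-P)\xi\}^TM\{(P_2-P)\xi'\}\big\|_p\lesssim\sqrt{pN}/n .
$$

**Proof.** Let $\Gamma_k=\operatorname{Cov}\{\xi(Z_0),\xi(Z_k)\}$. The sets $S_j$ have bounded overlap, so $E(u^T\xi)^2\lesssim|u|^2$ and $\|\Gamma_k\|\lesssim1$. In particular, all rows and columns of $\Gamma_k$ have bounded Euclidean norm.

We bound $\|\Gamma_k\|_F$ by the argument behind Littlewood's mixed-norm inequality. For $0<t\le1$, the rows and columns with $\rho_j\le t$ contribute $O(tN)$ to $\|\Gamma_k\|_F^2$. Let $\Gamma'$ be the remaining submatrix, on whose indices $w_j\ge t/N$. For sign vectors $u,u'$ on these indices, $\|u^T\xi\|_3\lesssim(N/t)^{1/2}$, and hence
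$$
u^T\Gamma'u'\lesssim\alpha(k)^{1/3}N/t .
$$
Maximize over $u$ and average over independent random signs $u'$. By Khintchine's inequality, the sum of the Euclidean row norms of $\Gamma'$ obeys the same bound. These norms are bounded, so $\|\Gamma'\|_F^2$ obeys it too. Taking $t=\alpha(k)^{1/6}$ gives $\|\Gamma_k\|_F^2\lesssim N\alpha(k)^{1/6}$.

Cut both groups into blocks as in Lemma A.3. A centered block sum $U$ of $\xi$ or of $\xi'$ therefore satisfies
$$
\|\operatorname{Cov}U\|_F\lesssim q\sqrt N,\qquad\|\operatorname{Cov}U\|\lesssim q^2,\qquad|U|\lesssim qTN^{a/2}.
$$
Separating odd and even blocks gives four sums. By Lemma A.2, it suffices to bound $\sum_{i,l}h_{il}$, where $h_{il}=n^{-2}U_i^TMU'_l$ and each index runs over $O(n/q)$ independent blocks.

Theorem 3.3 of Giné, Latała and Zinn (2000) applies to bounded kernels $h_{il}(U_i,U_l')$ of independent variables that are centered in each argument. In moment form it states that
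$$
\Big\|\sum h_{il}\Big\|_p\lesssim p^{1/2}K_1+pK_2+p^{3/2}K_3+p^2K_4,
$$
where:

- $K_1^2=\sum Eh_{il}^2$;
- $K_2$ is the supremum of $E\sum h_{il}\psi_i(U_i)\psi'_l(U_l')$ over $\sum E\psi_i^2\le1$ and $\sum E\psi_l'^2\le1$;
- $K_3^2$ is the largest supremum norm of $\sum_iE(h_{il}^2\mid U'_l)$ and $\sum_lE(h_{il}^2\mid U_i)$;
- $K_4=\max\|h_{il}\|_\infty$.

In our case,
$$
K_1\lesssim\frac{\sqrt N}n,\qquad K_2\lesssim\frac qn,\qquad K_3^2\lesssim\frac{q^3T^2N^a}{n^3},\qquad K_4\lesssim\frac{q^2T^2N^a}{n^2}.
$$
By the hypotheses, $K_2$, $K_3$ and $K_4$ are smaller than $\sqrt N/n$ by a power of $n$. ∎

### A.2. Proof of Proposition 2.1

For large $n$, the choices in Section 2.3 give
$$
n^{1/4}\le N\le n^{2/5},\qquad nw_j\ge T^2\ge n^{2/5},\qquad T^{-2}\lesssim N^{-s}\lesssim\ell_j^s. \tag{A.3}
$$
The functions differentiated below are Lipschitz in $\theta$. It thus suffices to bound the $L^p$ norms of their gradients for almost every $\theta$, and to integrate along segments.

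Let $B_j$ be the hat function at $\phi_j$, and let $\mathbf b$ be the vector with entries $b_j=w_j^{-1/2}B_j(A_\theta)$. The matrix $V=E\mathbf b\mathbf b^T$ is tridiagonal. On $I_j$, a linear function with end values $y,y'$ has squared $L^2(\nu)$ norm $\asymp w_j(y^2+y'^2)$. So the spectrum of $V$ lies in a fixed interval $[c_1,c_2]\subset(0,\infty)$.

As in Demko, Moss and Smith (1984), the series $V^{-1}=c_2^{-1}\sum_k(I-V/c_2)^k$ shows that the entries of $V^{-1}$ decay exponentially in $|j-l|$. Since $\rho_j/\rho_l\le1+|j-l|$, multiplication by $V^{-1}$ preserves, up to constants, coordinatewise bounds proportional to any fixed power of $\rho_j$. We also have
$$
|\nabla b_j|\lesssim\ell_j^{-1}w_j^{-1/2}1\{A_\theta\in S_j\},\qquad|\nabla V_{jl}|\lesssim\ell_j^{-1}\lesssim N.
$$

**Lemma A.5.** *Let $\bar G_\theta=\mathbf b^TV^{-1}E(\mathbf bW)$ and $\Delta_\theta=\bar G_\theta-G_\theta$. On $\{A_\theta\in I_j\}$, one has $|\Delta_\theta|\lesssim\ell_j^s$ and $|\nabla\Delta_\theta|\lesssim\ell_j^{s-1}$.*

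**Proof.** Let $u_\theta$ be $g_\theta$ minus its piecewise linear interpolant, evaluated at $A_\theta$. By Lemma A.1, $|u_\theta|\lesssim\ell_j^s$ and $|\nabla u_\theta|\lesssim\ell_j^{s-1}$ on the stated set. Since $E\{\mathbf b(Y-G_\theta)\}=0$,
$$
\Delta_\theta=\mathbf b^Ty-u_\theta,\qquad y=V^{-1}z,\qquad z=E\{\mathbf b(u_\theta+m_T-m)\}.
$$
By (A.3), $|z_j|\lesssim w_j^{1/2}\ell_j^s$ and $|\nabla z_j|\lesssim w_j^{1/2}\ell_j^{s-1}$. The same bounds then hold for $y$ and for $\nabla y=V^{-1}\{\nabla z-(\nabla V)y\}$. The lemma follows. ∎

Put
$$
e=W-\bar G_\theta,\qquad\zeta_k=P_k(\mathbf be),\qquad V_k=P_k\mathbf b\mathbf b^T,
$$
and note that $E(\mathbf be)=0$. Lemma A.3 and (A.3) give, for every fixed $p$,
$$
\|\zeta_{kj}\|_p+N^{-1}\|\nabla\zeta_{kj}\|_p\lesssim\lambda n^{-1/2}, \tag{A.4}
$$
$$
\|(V_k-V)_{jl}\|_p+N^{-1}\|\nabla(V_k-V)_{jl}\|_p\lesssim\lambda(nw_j)^{-1/2}. \tag{A.5}
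$$
Let $E_n=\{\sup_\theta\|V_1-V\|\le c_1/2\}$. The entries of $V_1-V$ are Lipschitz in $\theta$, with a constant polynomial in $n$. Hence (A.5) with large $p$, and a union bound over a grid of polynomial size, give $P(E_n)\to1$ uniformly.

On $E_n$, we have $\hat g_\theta(A_\theta)=\bar G_\theta+\mathbf b^T\beta$ with $\beta=V_1^{-1}\zeta_1$. Therefore
$$
P_1(W-\hat g_\theta)^2=P_1e^2-\beta^TV_1\beta,\qquad P_2(W-\hat g_\theta)^2=P_2e^2-2\beta^T\zeta_2+\beta^TV_2\beta .
$$
Averaging, we obtain $\hat R=Ee^2+F_1-D+Q$, where
$$
F_1=(\bar P-P)e^2,\qquad D=\zeta_1^TV^{-1}\zeta_2,\qquad Q=\beta^T(V_1-V)V^{-1}\zeta_2+\tfrac12\beta^T(V_2-V_1)\beta .
$$
Set $F_2=(Ee^2-R-C_n)-D+Q$. We treat the terms in turn.

*The bias.* By (A.2), Lemma A.5 and (2.1),
$$
|\nabla(Ee^2-R)|\lesssim\sum_jw_j\ell_j^{2s-1}+T^{-2}\lesssim N^{1-2s}+N^{3/2}/n .
$$

*The term $D$.* The vector $\mathbf be$ is admissible, and so is $N^{-1}$ times any of its partial derivatives in $\theta$. Also $\|\nabla V^{-1}\|\lesssim N$. The product rule and Lemma A.4 give $\|\nabla D\|_p\lesssim N^{3/2}/n$.

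*The term $Q$.* On $E_n$, the entries of $V_1^{-1}$ decay exponentially, as those of $V^{-1}$ do. Moreover
$$
P_11\{A_\theta\in S_j\}\lesssim\sum_{|l-j|\le1}w_l(V_1)_{ll}\lesssim w_j,
$$
so the entries of $\nabla V_1$ are $O(N)$. Thus $N^{-1}\nabla V_1^{-1}$ and $N^{-1}\nabla V^{-1}$ also have exponentially decaying entries. The product rule, Hölder's inequality, (A.4) and (A.5) now give
$$
\|1_{E_n}\nabla Q\|_p\lesssim\lambda Nn^{-3/2}\sum_jw_j^{-1/2}\lesssim\frac{\lambda N}{\sqrt n}\cdot\frac{N^{3/2}}n\lesssim\frac{N^{3/2}}n .
$$

*The term $F_1$.* The function $\nabla e^2=-2e\nabla\bar G_\theta$ has bounded $L^3$ norm and supremum $O(T)$, and $qT/n=o(n^{-1/2})$. Lemma A.3 gives $\|\nabla F_1\|_p\lesssim n^{-1/2}$.

Finally, let $s>1$, and let $\eta_T$ be $\eta$ with $W$ in place of $Y$. By Lemma A.5, $\Delta_\theta$ and $\nabla\Delta_\theta$ tend to zero uniformly. Also $\nabla G_\theta(x)$ is bounded, and continuous in $\theta$ for $|x|<1$. By dominated convergence, $\|\nabla e^2-\eta_T\|_3\to0$ uniformly on $\Theta(K/\sqrt n)$.

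Lemma A.3 and (2.5) then give (2.4) with $\eta_T$ in place of $\eta$. Since $\|\eta_T-\eta\|_3\to0$, Davydov's inequality gives $(\bar P-P)(\eta_T-\eta)=o_P(n^{-1/2})$, and (2.4) follows. ∎

### A.3. Proof of Proposition 2.2

Write $r=r_n$. Then $r^2\asymp N^{-2s}\asymp\sqrt{N\log n}/n$ and $T^{-2}\le r\lesssim\ell_j^s$. By (2.1), $\sum_jw_j\ell_j^{2s}\lesssim r^2$.

We say that a bound holds *with high probability* if, for any prescribed $C$, it fails with probability $O(n^{-C})$. Moment bounds with $p\asymp\log n$ yield such statements, and they then hold simultaneously over $\Theta_n$ and all cells.

*The pilots.* Consider a pilot cell $I$ of length $\ell$ and $\nu$-measure $w$, and note that $nw\gtrsim1$. Clipping $Y$ at $(nw)^{1/2}$ changes its conditional mean by $O\{(nw)^{-1}\}$. By Lemma A.3, with high probability, the empirical means of $1\{A_\theta\in I\}$ and of its product with the clipped response are within $\lambda\sqrt{w/n}$ of their expectations. Hence, on the cells of the respective meshes,
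$$
|\tilde f_\theta-f_\theta|\lesssim\ell+\lambda(nw)^{-1/2},\qquad|\tilde g_\theta-g_\theta|\lesssim\ell^s+\lambda(nw)^{-1/2}.
$$
When $\lambda(nw)^{-1/2}$ is not small, these bounds hold because the pilots are bounded.

Sum over cells. We use (2.1) with $k=2$ and $k=\min(4s,2)$, together with $\sum w^{-1}\lesssim n\log n$ for the second mesh. This gives
$$
\|\tilde f_\theta-f_\theta\|_{L^2(\nu)}\lesssim\lambda n^{-1/3},\qquad\|\tilde g_\theta-g_\theta\|_{L^4(\nu)}^2\lesssim\lambda n^{-\min(s,1/2)}. \tag{A.6}
$$

*The decomposition.* Put
$$
\mu_j=P1_j,\qquad\bar g_j=P(W1_j)/\mu_j,\qquad u_j=\bar g_j-\gamma_j,\qquad\delta_j=\mu_j/\pi_j-1 .
$$
Let $\bar G_\theta,u,\gamma,\delta$ be the corresponding step functions of $A_\theta$, and let $\Delta=\bar G_\theta-G_\theta$. All are bounded.

On $I_j$, we have $|\Delta|\lesssim\ell_j^s$. Also $|u_j|$ is at most a multiple of $\ell_j^s$ plus the $\nu$-average of $|\tilde g_\theta-g_\theta|$ on $I_j$, and $|\delta_j|$ is at most a multiple of the $\nu$-average of $|\tilde f_\theta-f_\theta|$.

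Expand (2.3) about the means $P\{(W-\gamma_j)1_j\}=\mu_ju_j$, and use the identity $(W-\gamma)^2-2u(W-\gamma)=(W-\bar G_\theta)^2-u^2$. The result is
$$
\hat R=E(W-\bar G_\theta)^2+(\bar P-P)(W-G_\theta)^2-\sum_j\mu_ju_j^2\delta_j+(\bar P-P)\xi-D,
$$
where
$$
\xi=\Delta^2-2\Delta(W-G_\theta)-u^2-2u\delta(W-\gamma),
$$
$$
D=\sum_j\pi_j^{-1}(P_1-P)\{(W-\gamma_j)1_j\}\,(P_2-P)\{(W-\gamma_j)1_j\}.
$$
Here $P$ treats the pilots as fixed. By (A.2), the first two terms of $\hat R$ equal $C_n+R+F+O(r^2)$, with
$$
F(\theta)=(\bar P-P)(W-G_\theta)^2-2E\{(m_T-m)G_\theta\}.
$$

*The remainders.* By (A.6) and the Cauchy–Schwarz inequality,
$$
\sum_j\mu_ju_j^2|\delta_j|\lesssim r^2+\lambda n^{-\min(s,1/2)-1/3}\lesssim r^2 .
$$
The last step uses $4s/(4s+1)\le\min(s+1/4,\,4/5)$.

Multiply $(\bar P-P)\xi$ and $D$ by the indicator of (A.6). Both products have the form required in Lemma A.2, with the three groups as blocks. To bound their moments, we may therefore take group 0 to be independent of the others and condition on it.

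Under (A.6), $\|\xi\|_2\lesssim r+\lambda n^{-\min(s,1/3)}$ and $\|\xi\|_\infty\lesssim T$. By Lemma A.3, with high probability,
$$
|(\bar P-P)\xi|\lesssim\lambda n^{-1/2}\{r+n^{-\min(s,1/3)}\}+\lambda T/n .
$$
Each term is smaller than $r^2$ by a power of $n$. For the last term, this is the inequality $6s-s^2<4s+1$.

For $D$, apply Lemma A.4 with $\xi_j=\xi_j'=w_j^{-1/2}(W-\gamma_j)1_j$ and $M=\operatorname{diag}(w_j/\pi_j)$. Up to logarithms, $T^2$ is $N^{s(2-s)}$ and $n$ is $N^{2s+1/2}$. So the condition on $T$ reduces to $a<1+s^2$, which holds for $a=\max(1,2s)$. Thus $|D|\lesssim\sqrt{N\log n}/n\asymp r^2$ with high probability.

*The increments of $F$.* Since $|G_\theta-G_{\theta'}|\lesssim|\theta-\theta'|^s$, Lemma A.3 gives
$$
\|F(\theta)-F(\theta')\|_p\lesssim(n^{-1/2}+qT/n+T^{-2})|\theta-\theta'|^s .
$$
Here $T^{-2}=r^{2-s}$ and $qT/n\lesssim r^2$. Finally $n^{-1/2}\lesssim r^{2-s}$, because $4s(2-s)\le4s+1$. ∎

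### A.4. Proof of Theorem 2

By Lemma A.1 and A1, $H\succeq2\kappa I$ and $E\eta=\nabla R(\theta_0)=0$. Since $N^{1-2s}+N^{3/2}/n=o(n^{-1/2})$, Proposition 2.1 and (2.5) give, uniformly for bounded $t$,
$$
n\{\hat R(\theta_0+t/\sqrt n)-\hat R(\theta_0)\}=\tfrac12t^THt+t^T\sqrt n\,\bar P\eta+o_P(1).
$$
By Theorem 1(i), $\sqrt n(\hat\theta-\theta_0)=O_P(1)$. Comparing its criterion value with that of the minimizer of the quadratic yields
$$
\sqrt n(\hat\theta-\theta_0)=-H^{-1}n^{-1/2}\sum_{i=1}^n\eta(Z_i)+o_P(1). \tag{A.7}
$$
The $O(q)$ observations outside the two groups are negligible here. Since $E|\eta|^3<\infty$ and $\sum\alpha(k)^{1/3}<\infty$, the central limit theorem for strongly mixing sequences gives the stated limit.

For efficiency, let $h(Z)$ be bounded and centered, with $E(h\mid X)$ and $E(Yh\mid X)$ of Hölder smoothness $s$. Put $dP_t=(1+th)\,dP$, and let $R_t$ be its risk. The proof of Lemma A.1, with $t$ as an extra parameter, shows that $\nabla R_t(\theta)$ is $C^1$ in $(\theta,t)$. In particular, $P_t$ satisfies A1–A4 for small $t$.

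By orthogonality, $\partial_tR_t(\theta)|_{t=0}=E\{(Y-G_\theta)^2h\}$. The implicit function theorem then gives
$$
\partial_t\theta_0(P_t)|_{t=0}=-H^{-1}E(\eta h).
$$

Such $h$ are dense among centered square-integrable functions. To see this, let $Y_K$ be $Y$ clipped at a level $K$ so large that $\operatorname{Cov}(Y,Y_K\mid X)$ is bounded away from zero, which A4 permits. Given a bounded centered $h_0$, consider
$$
h_0+k_1(X)+k_2(X)\{Y_K-E(Y_K\mid X)\}.
$$
We can choose bounded $k_1$ and then $k_2$, arbitrarily small in $L^2$, so that both conditional moments become polynomials in $X$. Subtracting the mean preserves the required smoothness.

Hence $-H^{-1}\eta$ is the efficient influence function. By (A.7), $\hat\theta$ is regular and efficient (van der Vaart (1998), Lemma 25.23). ∎

### A.5. Proof of Theorem 1(ii)

Let the observations be independent, with $X$ uniform on $\mathbb B$ and $Y\in\{-1,1\}$ having mean $m(X)=X_d/2+h(X)$. Put $\sigma^2=EX_1^2/4$, and let $\Pi_\theta$ denote conditional expectation given $v_\theta^TX$. If $h$ is even, then $\Pi_\theta h$ is even while $\Pi_\theta X_d$ is odd, so
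$$
R(\theta)=1-\sigma^2+\sigma^2|\theta|^2-\Phi(\theta),\qquad\Phi(\theta)=E(\Pi_\theta h)^2 .
$$
The null law has $h=0$ and $\theta_0=0$.

We construct a prior on laws in $\mathcal P_s$ with $|\theta_0|\gtrsim r_n$, such that the mixture of the $n$-sample laws has $\chi^2$ divergence at most 1 from the null. The total variation distance is then at most $1/2$, and the usual reduction to testing proves the theorem.

Relative to the null, one observation has likelihood ratio $1+Yh/(1+YX_d/2)$. Thus, with $h,h'$ drawn independently from the prior,
$$
1+\chi^2=E_{h,h'}\Big[1+E\frac{h(X)h'(X)}{1-X_d^2/4}\Big]^n. \tag{A.8}
$$

*The case $s>5/4$.* Take the single alternative $m(x)=v_\tau^Tx/2$ with $|\tau|=\varepsilon n^{-1/2}$. Then
$$
R(\theta)-R(\tau)=\sigma^2\{1-(v_\theta^Tv_\tau)^2\}\gtrsim|\theta-\tau|^2,
$$
and $1+\chi^2\le e^{C\varepsilon^2}$. A small $\varepsilon$ suffices.

*Ridge perturbations.* Now let $s\le5/4$. Fix a smooth, even, nonzero $\psi$ supported in $[-1/8,1/8]$. For signs $\omega_0,\dots,\omega_N$ and a small $\tau\in\Theta$, put
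$$
h(x)=u(v_\tau^Tx),\qquad u(t)=b\sum_{|j|\le N}\omega_{|j|}\psi(10Nt-j),\qquad b=\varepsilon N^{-s}.
$$
Then $h$ is even and lies in $\mathcal H^s(C\varepsilon)$. By (A.1), the derivatives of $\Phi$ of order $k\le3$ are $O(b^2N^k)$. Clearly $\Phi$ is maximal at $\tau$. We claim that, for $|\theta|$ and $|\tau|$ at most a small constant $c_0$,
$$
\Phi(\tau)-\Phi(\theta)\gtrsim b^2\min(1,N^2|\theta-\tau|^2). \tag{A.9}
$$

Let $\varphi\asymp|\theta-\tau|$ be the angle between $v_\theta$ and $v_\tau$. Write $v_\tau^TX=t\cos\varphi+y\sin\varphi$, where $t=v_\theta^TX$ and $y$ is an orthogonal coordinate. The density of $(t,y)$ is bounded below on $[-1/2,1/2]^2$.

The left side of (A.9) equals $E\operatorname{Var}(h\mid t)$. Compare the values of $h$ at $y$ and $y+z$, for $y,z\in[0,1/4]$, and integrate over $|t|\le1/2$. Since $u$ is supported in $[-1/8,1/8]$ and $\varphi$ is small, this gives
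$$
\Phi(\tau)-\Phi(\theta)\gtrsim\int_0^{1/4}\|u(\cdot+z\sin\varphi)-u\|_{L^2(\mathbb R)}^2\,dz .
$$
Put $\varsigma=10Nz\sin\varphi$. If $\varsigma\le3/4$, the differences of distinct bumps have disjoint supports, so the integrand is $\gtrsim b^2\varsigma^2$. If $\varsigma$ is at distance at least $1/4$ from the integers, the integrand equals $2\|u\|_{L^2}^2\asymp b^2$. This proves (A.9).

By (A.9) and the bound on third derivatives, there are $c_3,c_4>0$, independent of $\varepsilon$ and $\omega$, such that
$$
\nabla\Phi(\tau)=0,\qquad\nabla^2\Phi\preceq-c_4b^2N^2I\quad\text{on }\mathcal U=\{|\theta-\tau|\le c_3/N\}. \tag{A.10}
$$

*The case $1\le s\le5/4$.* Take $N=\lceil n^{2/(4s+1)}\rceil$ and a single $\tau$ with $|\tau|=c_3/N$. Since $\|\nabla^2\Phi\|\lesssim\varepsilon^2$, for small $\varepsilon$ we have $\sigma^2I\preceq\nabla^2R\preceq3\sigma^2I$ on $\Theta$. So A1 holds. By (A.10), $|\nabla R(0)|\asymp b^2N$. Hence $|\theta_0|\asymp b^2N\asymp\varepsilon^2r_n$ for every $\omega$.

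*The case $s<1$.* Take $N=\lceil r_n^{-1/s}\rceil$, so that $b\asymp\varepsilon r_n$ and $Nb$ grows as a power of $n$. Let $\tau$ range over points spaced $(\log n)/N$ apart on a ray, with $c_5b\le|\tau|\le2c_5b$. Their number $J$ is at least $n^{\varepsilon'}$ for large $n$, where $\varepsilon'>0$ depends only on $s$.

For a small constant $c_5$, we have, outside the interior of $\mathcal U$,
$$
R(\theta)-R(\tau)\gtrsim|\theta|^2+b^2 .
$$
This follows from (A.9) when $|\theta|\le c_0$, and from $\Phi(\theta)\le\Phi(\tau)$ otherwise. On $\mathcal U$, (A.10) gives $\nabla^2R\succeq2\sigma^2I$. Therefore $\theta_0\in\mathcal U$ and $|\theta_0|\asymp b$, and A1 holds with a constant independent of $n$.

*The divergence.* In the last two cases, draw $\omega$ and $\tau$ independently and uniformly. Given $\tau$ and $\tau'$, the inner expectation in (A.8) is a bilinear form $\omega^T\Lambda\omega'$.

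Each bump is supported on a slab of width $O(1/N)$, so the absolute row and column sums of $\Lambda$ are $O(b^2/N)$. Two slabs at angle $\asymp|\tau-\tau'|$ meet in a set of volume $O(N^{-2}|\tau-\tau'|^{-1})$. Bounding $\|\Lambda\|_F^2$ by the largest absolute entry times the sum of the absolute entries, we get
$$
\|\Lambda\|\lesssim\frac{b^2}N,\qquad\|\Lambda\|_F^2\lesssim\frac{b^4}N\min\Big(1,\frac1{N|\tau-\tau'|}\Big).
$$
In both cases $n\|\Lambda\|\to0$. Let $\mathbf g$ be a standard Gaussian vector. Using $\cosh x\le e^{x^2/2}$ twice,
$$
Ee^{n\omega^T\Lambda\omega'}\le Ee^{n^2|\Lambda\omega'|^2/2}=Ee^{n\mathbf g^T\Lambda\omega'}\le Ee^{n^2|\Lambda^T\mathbf g|^2/2}=\det(I-n^2\Lambda\Lambda^T)^{-1/2}\le e^{n^2\|\Lambda\|_F^2}.
$$

If $1\le s\le5/4$, then $n^2b^4/N\lesssim\varepsilon^4$, and so $1+\chi^2\le e^{C\varepsilon^4}$.

If $s<1$, then $n^2b^4/N\lesssim\varepsilon^4\log n$. Distinct directions satisfy $N|\tau-\tau'|\ge\log n$, and $\tau=\tau'$ has probability $1/J$. Hence
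$$
1+\chi^2\le e^{C\varepsilon^4}+n^{C\varepsilon^4}/J .
$$
In each case a small fixed $\varepsilon$ gives $\chi^2\le1$ for all large $n$. ∎
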